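\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tC}{{\tt C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Optimal growth of the actions for particles on the torus with time dependent Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
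We determine how fast the actions of a free particle on $\T^d$ can grow under a time dependent perturbation of order $0\le b<2$. For Gevrey-$s$ perturbations, analytic ones included, the growth is at most $(\log t)^{s\kappa}$, where $\kappa=\max\{d,\frac{4d-3}{4-2b}\}$ if $d\ge2$ and $\kappa=1$ if $d=1$. This rate is attained, and for $b=1$ it is attained by an electromagnetic field. We also find the exact growth exponent for potentials of class $C^r$.
\end{abstract}

\section{Introduction}

The subject of this paper is the Hamiltonian
\begin{equation}\label{hami}
H=h_0(p)+P(p,x,t),\qquad h_0(p):=\frac{|p|^2}2,\qquad (p,x)\in\R^d\times\T^d,
\end{equation}
where $\T=\R/2\pi\Z$ and $P$ is a symbol of order $b<2$, with no periodicity or recurrence in time. A potential corresponds to $b=0$, and a charged particle,
\begin{equation}\label{ele}
H=\tfrac12|p-A(x,t)|^2+\varphi(x,t),
\end{equation}
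to $b=1$. Bambusi \cite{Bam} proved that, if $P$ is $C^\infty$, then $|p(t)|\le C_\epsilon(1+|p_0|)\langle t\rangle^\epsilon$ for all $t$ and all $\epsilon>0$, where $\langle t\rangle:=\sqrt{1+|t|^2}$.

Here we find the actual rate. Put
\begin{equation}\label{kappa}
\kappa:=\max\Big\{d,\ \frac{4d-3}{4-2b}\Big\}\quad\text{if }d\ge2,\qquad\qquad \kappa:=1\quad\text{if }d=1 .
\end{equation}
We show that, if $P$ is Gevrey of index $s\ge1$, then
\[
|p(t)|\le 2|p_0|+C\big(\log(2+|t|)\big)^{s\kappa}\qquad\forall t\in\R ,
\]
and for all $d$, $s$ and $0\le b<2$ we construct solutions which grow at this rate. We also prove polynomial bounds in finite regularity. They imply the theorem of \cite{Bam}, and they are optimal for potentials.

Such estimates belong to Nekhoroshev theory \cite{Nek,Loc,Pos,MS,GCB}. For analytic potentials, Giorgilli and Zehnder \cite{GZ} showed that actions of size $R$ need a time $\exp(cR^a)$ to double, for some $a>0$. Bounemoura \cite{Bou} observed that, after rescaling, this is a problem with slow time dependence. He extended the result to steep Hamiltonians and indicated Gevrey and $C^r$ versions. Fortunati and Wiggins \cite{FW} treated $h+\varepsilon f(p,x,\mu t)$ with convex $h$, and obtained times of order $\exp(c(\varepsilon+\mu)^{-1/(2d(d+1))})$. In our setting $\varepsilon=R^{b-2}$ and $\mu=1/R$.

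As explained in \cite{Bou}, the proofs of the exponent $1/(2d)$ in the autonomous convex case use conservation of energy, which fails here. It is conjectured there that for analytic potentials the actions move by $O(R^{1-1/d})$ over times $\exp(cR^{1/d})$. Theorem \ref{nekho} proves this for $|p_0|=R$. Our examples show that the time is optimal, and that the estimate cannot hold uniformly in the ball $|p_0|\le R$. For $b>0$ the exponent $1/(2d)$ would only give $2d/(2-b)$, which is larger than $\kappa$. For the corresponding quantum upper bounds we refer to \cite{Bourgain,Wang,BLM,WX}.

The proof has an analytic and a geometric part. We cover the action space by balls such that, on the ball with centre $q$, the function $q\cdot p$ is close to an approximate integral. This step adapts known ideas: Neishtadt's iteration \cite{Nei}, averaging along a fixed frequency as in Lochak's method \cite{Loc}, P\"oschel's choice of widths inversely proportional to the covolume of a resonance \cite{Pos}, and analytic smoothing as in \cite{BMM}. We then take the \emph{maximum} of these integrals, suitably normalised. The result is a global approximate integral close to $|p|^2$. It replaces the energy, and no separation of resonances is needed.

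The second number in \eqref{kappa} has the following heuristic origin. At distance $D$ from a resonance of low order, the perturbation shifts the frequency by a time dependent amount of size $R^{2b}/D^3$. This can bring harmonics of order $K$ into resonance when $KR^{2b}/D^3\gtrsim D$ and $R\lesssim K^{d-1}D$. The largest such $R$ fulfils $R^{1-b/2}\simeq K^{d-3/4}$. The examples of Section \ref{examples} realise this mechanism. As in other constructions of unstable motions \cite{MS,HM}, the perturbation is designed around a chosen orbit.

\section{Main Result}

From now on $0\le b<2$; a symbol of negative order is also of order $0$.

\begin{definition}
For a real function $P$ consider the estimates
\begin{equation}\label{symbol}
|\partial_p^\beta\partial_{x,t}^\nu P|\le C_n\langle p\rangle^{b-|\beta|}\quad\text{on }\R^d\times\T^d\times\R,\qquad n=|\beta|+|\nu| .
\end{equation}
For an integer $r\ge2$, we write $P\in S^{b,r}$ if $P$ is $C^r$ and \eqref{symbol} holds for $n\le r$. For $s\ge1$, we write $P\in G^{b,s}$ if \eqref{symbol} holds for all $n$ with $C_n=C^{n+1}n!^s$. A function independent of $p$ is called a potential.
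\end{definition}

The class considered in \cite{Bam} is $\bigcap_rS^{b,r}$. Define
\[
\gamma:=\frac{r^d-(r-1)^d}{2r^d-(r-1)^d}.
\]

\begin{theorem}\label{main}
In each of the following cases there is a constant $C$ such that every solution of \eqref{hami} is global and fulfils
\[
|p(t)|\le 2|p_0|+Cg(t)\qquad\forall t\in\R .
\]
\begin{itemize}
\item[(i)] $P\in G^{b,s}$ and $g(t)=(\log(2+|t|))^{s\kappa}$.
\item[(ii)] $P\in S^{b,r}$ with $r\ge r_0(d,b)$, and $g(t)=\langle t\rangle^{\kappa/(r-1+(1-b)\kappa)}$.
\item[(iii)] $P\in S^{0,r}$ is a potential, $r\ge2$, and $g(t)=\langle t\rangle^{\gamma}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{sharp}
In each of the following cases there are a perturbation $P$ of the stated class, a solution of \eqref{hami} and $c>0$ such that $|p(t)|\ge cg(t)$ for all large $t$.
\begin{itemize}
\item[(i)] $P\in G^{b,s}$ and $g(t)=(\log t)^{s\kappa}$. If $\kappa=d$, then $P$ is a potential. If $b=1$, then $H$ has the form \eqref{ele} with $A_j,\varphi\in G^{0,s}$.
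\item[(ii)] $P\in S^{b,r}$ and $g(t)=t^{\kappa/(r+2\kappa+d+2)}$.
\item[(iii)] $P\in S^{0,r}$ is a potential and $g(t)=t^\gamma$.
\item[(iv)] $P\in\bigcap_rS^{0,r}$ is a potential, and $g$ is any prescribed continuous, strictly increasing, unbounded function with $\log g(t)/\log t\to0$.
\end{itemize}
\end{theorem}

The main theorem of \cite{Bam} follows from Theorem \ref{main}(ii) by taking $r$ large. By Theorem \ref{sharp}(iv), no fixed subpolynomial rate holds in the whole $C^\infty$ class. The one case in which we do not obtain the exact exponent is that of general symbols of finite regularity: the two statements (ii) only give it as $\kappa/r+O(r^{-2})$.

For a charged particle in dimension $d\ge2$ with analytic $A$ and $\varphi$, the maximal growth of the momentum is thus $(\log t)^{2d-3/2}$. If $A=0$ it is $(\log t)^d$.

\section{Analytic Part}

We write $f\lesssim g$, or $f=O(g)$, if $|f|\le Cg$ with $C$ independent of the large and small parameters, and $f\simeq g$ if also $g\lesssim f$. Norms of vectors are Euclidean, $B_\rho(q)$ is a real open ball, and $\hat f_k$ are the Fourier coefficients in $x$. Holomorphic functions on phase space are always real for real arguments and periodic in $x$. We put
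\[
\{f;g\}:=\partial_xf\cdot\partial_pg-\partial_pf\cdot\partial_xg,\qquad \cL_HI:=\partial_tI+\{I;H\} ,
\]
so that $\cL_HI$ is the derivative of $I$ along the solutions of $H$.

\subsection{Lie transform and analytic smoothing}

Let $\Phi^\theta_g$ be the Hamiltonian flow of $g(p,x,t)$ at fixed $t$. The time dependent canonical transformation $\Phi_g^1$ conjugates $H$ to $H\circ\Phi_g^1-\int_0^1\partial_tg\circ\Phi_g^\theta\,d\theta$. In particular, if $H=h+Z+f$ and $\{h;g\}=\bar f-f$, the new Hamiltonian is $h+Z+\bar f+f_+$, where
\begin{equation}\label{step}
f_+=\int_0^1\Big(\{Z+\theta f+(1-\theta)\bar f;g\}-\partial_tg\Big)\circ\Phi_g^\theta\,d\theta .
\end{equation}
If $\Phi$ conjugates $H$ to $H'$, then $\cL_H(I\circ\Phi^{-1})=(\cL_{H'}I)\circ\Phi^{-1}$.

\begin{lemma}\label{smooth}
Let $F:\R^m\to\R$ and let $K$ be large. Assume one of the following.
\begin{itemize}
\item[(a)] The derivatives of $F$ of order $\le r$ are bounded, $r\ge2$. Fix any $L\ge1$ and put $\ell=r-1$, $\sigma=L\log K/K$, $e_K=K^{1-r}$.
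\item[(b)] $|\partial^\nu F|\le C^{|\nu|+1}|\nu|!^s$ for all $\nu$. Fix any $\ell$ and put $\sigma=cK^{1/s-1}$, $e_K=\exp(-cK^{1/s})$, with $c>0$ small enough.
\end{itemize}
Then there is an entire function $F_K$, real on $\R^m$ and with the periods of $F$, whose derivatives of order $\le\ell$ are $O(1)$ for $|\im z|\le2\sigma$, and such that $\|F-F_K\|_{C^1}\lesssim e_K$.
\end{lemma}
\begin{proof}
Let $F=\sum_{j\ge0}\Delta_jF$ be a Littlewood--Paley decomposition, the spectrum of $\Delta_jF$ lying in the ball of radius $2^{j+1}$. Bernstein's inequalities give, for $j\ge1$, $\|\Delta_jF\|_\infty\le C^{n+1}2^{-jn}\max_{|\nu|=n}\|\partial^\nu F\|_\infty$. This is $O(2^{-jr})$ in case (a). In case (b) it is $O(\exp(-c'2^{j/s}))$, after optimising in $n$. Moreover
\[
|\partial^\nu\Delta_jF(z)|\lesssim 2^{j|\nu|}\exp(2^{j+1}|\im z|)\,\|\Delta_jF\|_\infty .
\]
In case (a) let $F_K$ be the sum over $2^j\le K/(16L)$. For these $j$ the exponential is $O(2^{j/2})$, because $u\mapsto \log u/u$ decreases for $u\ge e$. In case (b) sum over $2^j\le K$; the exponential is then at most $\exp(4c2^{j/s})$. Summing the estimates gives the result.
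\end{proof}

\subsection{Approximate integrals}

Let $\Lambda\ge1$ be a large constant depending only on $d$. It is fixed in the next proof.

\begin{definition}
A pair $(q,\rho)\in\R^d\times[1,\infty)$ is $K$-admissible if every $k\in\Z^d$ with $|k|\le K$ fulfils either $k\cdot q=0$ or $|k\cdot q|\ge\Lambda K\rho$.
\end{definition}

\begin{lemma}\label{integral}
Let $(q,\rho)$ be $K$-admissible, $0<\rho'\le\rho$ and $1/K\le\sigma\le1$. Consider the complex domains
\[
D_\tau:=\{\dist(p,B_{3\rho}(q))<\tau\rho',\ |\im x|<\tau\sigma,\ |\im t|<\tau\sigma\}.
\]
Let $f$ be holomorphic on $D_1$, with $|f|\le\cE\le\rho\rho'$. Then there is a smooth function $I=q\cdot p+u$ on $B_{3\rho}(q)\times\T^d\times\R$ such that
\[
|u|+\rho'|\partial_pu|+\sigma|\partial_xu|\lesssim\cE,\qquad
|\cL_{h_0+f}I|\lesssim|q|\rho^2K^{d+1}e^{-\sigma K/4}.
\]
The implicit constants depend only on $d$.
\end{lemma}
\begin{proof}
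We first solve the cohomological equation. Put $\alpha=\Lambda K\rho$. Let $\phi$ be a real Schwartz function on $\R$ with integral $1$ and Fourier transform supported in $(-1,1)$. The function $\psi(v)={\bf 1}_{v>0}-\int_{-\infty}^v\phi$ is integrable. Define
\[
\bar f=\int\phi(v)f(p,x-vq/\alpha,t)\,dv,\qquad g=\frac1\alpha\int\psi(v)f(p,x-vq/\alpha,t)\,dv .
\]
Integration by parts gives $\{q\cdot p;g\}=\bar f-f$. With $|\cdot|_\tau$ the sup norm on $D_\tau$, we have $|\bar f|_\tau+\alpha|g|_\tau\lesssim|f|_\tau$. By admissibility, $\bar f$ contains only harmonics with $k\cdot q=0$ or $|k|>K$.

Put $[F]_\tau=|\partial_xF|_\tau/\rho'+|\partial_pF|_\tau/\sigma$. Cauchy's estimates give
\[
[g]_{\tau-\delta}\le\frac{2|g|_\tau}{\delta\rho'\sigma},\qquad
|\{F;g\}|_{\tau-\delta}\le[F]_{\tau-\delta}\frac{|g|_\tau}\delta,\qquad
|\partial_tg|_{\tau-\delta}\le\frac{|g|_\tau}{\delta\sigma}.
\]
Let $N=\lceil\sigma K\rceil$, $\delta_n=(2^{-n/2}+1/N)/20$, $\tau_0=1$ and $\tau_{n+1}=\tau_n-2\delta_n$, so that $\tau_N>1/2$. Up to a constant, $h_0+f=q\cdot p+Z_0+f_0$, where $Z_0=h_0(p-q)$, $f_0=f$ and $[Z_0]_1\le4\rho/\sigma$. We iterate \eqref{step}, with $Z_{n+1}=Z_n+\bar f_n$, and claim that $|f_n|_{\tau_n}\le2^{-n}\cE$ for $n\le N$.

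Assume this up to step $n$. On $D_{\tau_n-\delta_n}$ we then have $[f_n]+[\bar f_n]\lesssim2^{-n/2}\rho/\sigma$. Summing the same bound over the earlier steps gives $[Z_n]\lesssim\rho/\sigma$. Also $[g_n]\lesssim2^{-n/2}/(\Lambda\sigma K)$, which is less than $\delta_n$ if $\Lambda$ is large. So $\Phi^\theta_{g_n}$ maps $D_{\tau_{n+1}}$ into $D_{\tau_n-\delta_n}$ for $|\theta|\le1$. Since $\rho\ge1$, we get
\[
|f_{n+1}|_{\tau_{n+1}}\lesssim\frac{\rho}{\sigma\delta_n}\,\frac{|f_n|_{\tau_n}}{\Lambda K\rho}\lesssim\frac{|f_n|_{\tau_n}}{\Lambda}.
\]
This proves the claim for large $\Lambda$.

We may also assume $\sum_n[g_n]<1/4$. Then the inverse $\Psi$ of the composition of the $N$ transformations maps $D_{1/4}$ into $D_{1/2}$. Put $I=(q\cdot p)\circ\Psi$. Along the flow of $g_n$ the function $q\cdot p$ has derivative $\bar f_n-f_n$. Hence $|u|_{1/4}\lesssim\cE$, and Cauchy's estimates bound the derivatives of $u$. Finally
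\[
\cL_{h_0+f}I=-\Big(q\cdot\partial_xf_N+q\cdot\partial_x\sum_{n<N}\bar f_n\Big)\circ\Psi .
\]
At real points this is $O\big(|q|\cE(2^{-N}/\sigma+\sum_{|k|>K}|k|e^{-\sigma|k|/2})\big)$, hence $O(|q|\cE\sigma^{-d-1}e^{-\sigma K/4})$.
\end{proof}

\subsection{Elimination of the low harmonics}

Where $|p|\simeq R$ the perturbation has size $R^b$, so Lemma \ref{integral} applies directly only if $\rho\gtrsim R^{b/2}$. To reach the exponent \eqref{kappa} we need smaller balls, and for these we first perform a few normalising steps. Let
\[
\cA:=\{R/4<|\re p|<4R,\ |\im p|<\sigma R,\ |\im x|<\sigma,\ |\im t|<\sigma\},\qquad 0<\sigma\le1,
\]
and let $Q$ be holomorphic on $\cA$ with
\begin{equation}\label{Q}
|\partial_p^\beta\partial^\nu_{x,t}Q|\lesssim R^{b-|\beta|},\qquad|\beta|+|\nu|\le\ell .
\end{equation}
Take parameters $\alpha,\vartheta$ such that
\begin{equation}\label{param}
1/\vartheta\le\alpha\le R,\qquad R^b\le\vartheta\alpha^2 .
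\end{equation}
Put $K_0=\vartheta^{-2/5}$, $\sigma'=\min\{\sigma,1/K_0\}$ and
\begin{align*}
\Omega&:=\{q\in\R^d:\ R/3\le|q|\le3R,\ \ |k\cdot q|\ge\alpha\text{ for all }k\in\Z^d,\ 0<|k|\le K_0\},\\
\cD_\tau&:=\{\dist(\re p,\Omega)<\tau\alpha/K_0,\ |\im p|<\tau\alpha\sigma',\ |\im x|<\tau\sigma,\ |\im t|<\tau\sigma\}.
\end{align*}
We denote by $\|\cdot\|_j$ the $C^j$ norm, on the complex domain in use, with respect to the variables $(p/\alpha,x,t)$.

\begin{lemma}\label{low}
Fix $n\ge1$, assume $\ell\ge n(d+5)+2$, and let $\vartheta$ be small enough. Then a time dependent canonical transformation $\cT:\cD_{1/8}\to\cD_{1/4}$ conjugates $h_0+Q$ to
\[
h_0+\hat Q_0(p,t)+Z(p,t)+f,\qquad\|Z\|_2\lesssim R^b\vartheta,\quad|f|\lesssim R^b\vartheta^n .
\]
Its inverse $(p,x)\mapsto(p',x')$ is defined on $\cD_{1/16}$, has Jacobian matrix $O(1)$ in the variables $(p/\alpha,x)$, and fulfils
\begin{equation}\label{defo}
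|p'-p|\lesssim R^b/\alpha,\qquad|h_0(p')-h_0(p)|\lesssim R^b .
\end{equation}
\end{lemma}
\begin{proof}
Given $f$ on $\cD_\tau$, $\tau\le1/4$, put
\[
g=\sum_{0<|k|\le K_0}\frac{\hat f_ke^{ik\cdot x}}{ik\cdot p},\qquad f^>=\sum_{|k|>K_0}\hat f_ke^{ik\cdot x},\qquad\bar f=\hat f_0+f^> ,
\]
so that $\{h_0;g\}=\bar f-f$. The denominators have modulus at least $\alpha/2$, and applying $\alpha\partial_p$ to their inverses costs a factor $O(|k|)$. Shifting the contour and integrating by parts gives $|\hat f_k|e^{\tau\sigma|k|}\lesssim|k|^{-j}\|f\|_j$, and likewise for the derivatives of $f$. Hence, on the same domain and with constants independent of $K_0$ and $\sigma$,
\[
\|g\|_j\lesssim\alpha^{-1}\|f\|_{j+d+1},\qquad\|f^>\|_j\lesssim K_0^{-3}\|f\|_{j+d+4}\le\vartheta\|f\|_{j+d+4}.
\]
Moreover $\|\{F;g\}\|_j\lesssim\alpha^{-1}\|F\|_{j+1}\|g\|_{j+1}$.

Suppose $\|f\|_{j+d+5}\lesssim R^b$ with $j\ge2$. By \eqref{param}, the vector field of $g$ in the variables $(p/\alpha,x)$ is $O(\vartheta)$ in $C^j$. It is real at real points, so its imaginary part is $O(\vartheta\sigma)$. Now $\vartheta=o(1/K_0)$ and $\vartheta\sigma=o(\sigma')$. Therefore, for $|\theta|\le1$, the flow $\Phi_g^\theta$ increases the index of the domains $\cD_\tau$ by $o(1)$, and its derivatives of orders $1,\dots,j$ are bounded.

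Apply \eqref{step}, add $\hat f_0$ to the part independent of $x$, and take $f^>+f_+$ as the new perturbation. As long as the part independent of $x$, apart from $h_0$, is $O(R^b)$ in $C^{j+1}$, we obtain
\[
\|f^>+f_+\|_j\lesssim\Big(\vartheta+\frac{R^b}{\alpha^2}+\frac1\alpha\Big)\|f\|_{j+d+5}\lesssim\vartheta\|f\|_{j+d+5}.
\]
Starting from $f=Q$ and repeating $n$ times gives the normal form. Along each of the $n$ flows the derivative of $p$ is $O(R^b/\alpha)$, and that of $h_0$ is $\bar f-f=O(R^b)$. This gives \eqref{defo}.
\end{proof}

\section{Geometric Part}

\subsection{The covering}

\begin{lemma}\label{cover}
Let $w\ge1$ and let $K:[w,\infty)\to[1,\infty)$ be nondecreasing. Put $\bar\rho_0=w$ and $\bar\rho_{j+1}=4\Lambda K(\bar\rho_j)\bar\rho_j$. For every $y\in\R^d$ with $|y|\ge\bar\rho_d$ there is a $K(\rho)$-admissible pair $(q,\rho)$ with
\[
|y-q|<\rho/2,\qquad w\le\rho\le\bar\rho_{d-1}.
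\]
If $K$ is constant, this pair also fulfils, for $k\in\Z^d$,
\begin{equation}\label{short}
0<|k|\le K,\quad k\cdot q=0\quad\Longrightarrow\quad\rho\ge wK/|k| .
\end{equation}
\end{lemma}
\begin{proof}
For a subspace $M$ spanned by integer vectors, let $|M|\ge1$ be the covolume of $M\cap\Z^d$ in $M$, with $|\{0\}|=1$. Start from $M_0=\{0\}$ and $\rho_0=w$. At step $j$, let $q_j$ be the orthogonal projection of $y$ on $M_j^\perp$. If there is $k\in\Z^d\setminus M_j$ with $|k|\le K(\rho_j)$ and $|k\cdot q_j|<\Lambda K(\rho_j)\rho_j$, put
\[
M_{j+1}=M_j+\R k,\qquad\rho_{j+1}=4\Lambda K(\rho_j)\rho_j\,|M_j|/|M_{j+1}| .
\]
Otherwise stop and take $(q,\rho)=(q_j,\rho_j)$, which is admissible.

Let $h=\dist(k,M_j)\le K(\rho_j)$. Since $|M_{j+1}|\le h|M_j|$, we have $\rho_{j+1}\ge4\rho_j$ and $|q_{j+1}-q_j|=|k\cdot q_j|/h<\rho_{j+1}/4$. By induction, $|y-q_j|<\rho_j/2$ and
\[
\rho_j=\frac w{|M_j|}\prod_{i<j}4\Lambda K(\rho_i)\le\bar\rho_j .
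\]
The process stops at some $j<d$, since otherwise $q_d=0$ and $|y|<\bar\rho_d$.

A vector $k$ as in \eqref{short} belongs to the final space $M_j$. This space is spanned by $k$ and $j-1$ integer vectors of length at most $K$. Thus $|M_j|\le|k|K^{j-1}$, which gives \eqref{short}.
\end{proof}

\subsection{Gluing the integrals}

The function $\max_i(2q_i\cdot y-|q_i|^2+\rho_i^2)$ is the one that defines the power diagram of a family of balls \cite{Aur}. We replace each $q_i\cdot y$ in it by an approximate integral.

\begin{lemma}\label{glue}
Let $y:[0,T]\to\R^d$ be continuous, with image covered by balls $B_{\rho_i/2}(q_i)$, $1\le\rho_i\le\bar\rho$. Assume that on each set $\{t:|y(t)-q_i|<2\rho_i\}$ there is a $C^1$ function $I_i$ with
\[
|I_i-q_i\cdot y|\le\rho_i^2/8,\qquad|\dot I_i|\le\delta .
\]
Then $\big||y(T)|^2-|y(0)|^2\big|\le2\bar\rho^2+2\delta T$. If $16\delta T<1$, then also $|y(T)-y(0)|<4\bar\rho$.
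\end{lemma}
\begin{proof}
By compactness we may assume that the family is finite. Put $F_i=2I_i-|q_i|^2+\rho_i^2$, and let $F(t)$ be the maximum of the $F_i$ defined at time $t$. We have
\[
F_i-|y|^2=\rho_i^2-|y-q_i|^2+2(I_i-q_i\cdot y).
\]
This is always at most $5\rho_i^2/4$. It is positive if $|y-q_i|<\rho_i/2$, and at most $-1$ if $|y-q_i|\ge3\rho_i/2$. Hence $0<F-|y|^2\le2\bar\rho^2$.

An index which is not defined at a time $t_0$ has $|y-q_i|>3\rho_i/2$ near $t_0$, so it does not attain the maximum there. Thus $F$ is locally the maximum of a fixed finite family of $2\delta$-Lipschitz functions. So $F$ is $2\delta$-Lipschitz, and the first claim follows.

Now add $1/4$ to those $F_i$ for which $|q_i-y(0)|\ge2\bar\rho$. By the same argument the new maximum $\tilde F$ is $2\delta$-Lipschitz. The difference $\tilde F-F$ vanishes at $t=0$, and equals $1/4$ whenever $|y(t)-y(0)|\ge4\bar\rho$. This proves the second claim.
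\end{proof}

\subsection{Stability over long times}

\begin{theorem}\label{nekho}
In cases (i), (ii), (iii) of Theorem \ref{main}, put respectively
\[
T(R)=\exp(cR^{1/(s\kappa)}),\qquad T(R)=cR^{1-b+(r-1)/\kappa},\qquad T(R)=cR^{1/\gamma}.
\]
There are $c,R_0>0$ such that, if $|p(t_0)|=R\ge R_0$, then $R/2<|p(t)|<2R$ for $|t-t_0|\le T(R)$. In case (i) with $d\ge2$, one also has $|p(t)-p(t_0)|\lesssim R^{1-1/\kappa}$ for these times.
\end{theorem}
\begin{proof}
We take $t_0=0$ and consider positive times; negative times are treated in the same way. Let $T\le T(R)$ be such that $R/2\le|p|\le2R$ on $[0,T]$. For the first claim it is enough to prove
\begin{equation}\label{goal}
\big||p(T)|^2-R^2\big|\le R^2/2 .
\end{equation}

\emph{Case (iii).} Put $m=(r/(r-1))^d$, so that $1/\gamma=2+1/(m-1)$. We use Lemma \ref{cover} with a large constant $w$ and $K(\rho)=(\rho/\delta)^{1/(r-1)}$. Then $\bar\rho_{j+1}/\delta=4\Lambda(\bar\rho_j/\delta)^{r/(r-1)}$, so $\bar\rho_d$ is a constant times $\delta^{1-m}$. Choose $\delta\simeq R^{-1/(m-1)}$ so that $\bar\rho_d=R/4$.

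Let $(q,\rho)$ be the pair associated with a point $p(t)$, and let $K=K(\rho)$. Write $P=P_K+E$ by Lemma \ref{smooth}(a). Apply Lemma \ref{integral} with $f=P_K$ and $\rho'=\rho$, obtaining $I=q\cdot p+u$. Then
\[
\cL_H(I+E)=\cL_{h_0+P_K}I+(p-q-\partial_pu)\cdot\partial_xE+\partial_tE .
\]
The last two terms are $O(\rho K^{1-r})=O(\delta)$. The first is $O(R^3K^{d+1-L/4})$. Since $K\ge\delta^{-1/(r-1)}$, it too is $O(\delta)$ if $L=L(d,r)$ is large. Finally $u+E=O(1)$, so $|u+E|\le\rho^2/8$ if $w$ is large. Lemma \ref{glue}, applied to $y=p$ and the functions $I+E$, bounds the left side of \eqref{goal} by $R^2/8+C\delta T$. Since $R^2/\delta\simeq R^{1/\gamma}$, we get \eqref{goal}.

\emph{Cases (i) and (ii): smoothing.} We will choose $K\simeq R^{1/\kappa}$. Apply Lemma \ref{smooth} to $R^{-b}P(Rz,x,t)$, multiplied by a cutoff equal to $1$ for $1/4\le|z|\le4$ and supported in $1/5\le|z|\le5$. In case (i) with $s>1$ the cutoff is taken Gevrey-$s$. At the real points of $\cA$ we obtain $P=Q+E$, where $Q$ fulfils \eqref{Q} and
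\begin{equation}\label{E}
|\partial_xE|+R|\partial_pE|\lesssim R^be_K .
\end{equation}
If $s=1$ we simply take $Q=P$, $E=0$, $e_K=0$ and a small constant $\sigma$. In all cases $\sigma K\to\infty$ as $R\to\infty$. The number $r_0$ is chosen so that $\ell=r-1$ suffices for the applications of Lemma \ref{low} below, and so that $r-1+(1-b)\kappa>0$.

\emph{Cases (i) and (ii) with $d\ge2$.} We use large constants $\tC_1,\tC_2$, then a small constant ${\tt c}$, and finally take $R$ large. Until these three constants are fixed, implicit constants do not depend on them. Put
\[
K={\tt c}R^{1/\kappa},\qquad w=\tC_1\max\{1,K^{-3/4}R^{b/2}\},\qquad\alpha=Kw,\qquad\vartheta=\tC_1^{-2}K^{-1/2}.
\]
By \eqref{kappa}, $K^d\le{\tt c}^dR$ and $K^{d-3/4}R^{b/2}\le{\tt c}^{d-3/4}R$. So $(4\Lambda K)^dw\le R/10$ for small ${\tt c}$. Moreover \eqref{param} holds, $K_0=o(K)$, and
\begin{equation}\label{sizes}
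R^{b/2}\le R/K,\qquad R^{b/2}\le\vartheta^{1/10}\alpha/K_0,\qquad R^{b-1}=o(w),\qquad\vartheta^2\alpha=\tC_1^{-4}w .
\end{equation}

Apply Lemma \ref{low} with $n=3$. Let $\chi:\R^d\to[0,1]$ be continuous, equal to $1$ within distance $\alpha/(40K_0)$ of $\Omega$, and equal to $0$ beyond distance $\alpha/(20K_0)$. Along the solution define
\[
y=p+\chi(p)(p'-p).
\]
By \eqref{defo},
\begin{equation}\label{y}
|y-p|\lesssim R^{b/2},\qquad|p\cdot(y-p)|\lesssim R^b .
\end{equation}
Cover the curve $y$ by Lemma \ref{cover} with constant $K$. The resulting pairs fulfil $w\le\rho\le R/K$ and $R/3\le|q|\le3R$. We distinguish two kinds of pairs.

Suppose first that $\rho\ge\tC_2R^{b/2}$. Apply Lemma \ref{integral} with $f=Q$, $\rho'=\rho$ and $\cE\simeq R^b$. If $\tC_2$ is large, $|y-q|<2\rho$ implies $|p-q|<3\rho$. By \eqref{y} we then have $|I-q\cdot y|\lesssim R^b+\rho R^{b/2}$, which is at most $\rho^2/8$ for large $\tC_2$.

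Suppose now that $\rho<\tC_2R^{b/2}$. By \eqref{sizes}, $\rho=o(\alpha/K_0)$. So \eqref{short} excludes $k\cdot q=0$ for $0<|k|\le K_0$, and admissibility gives $q\in\Omega$. If $|y-q|<2\rho$, then $|p-q|=o(\alpha/K_0)$, and hence $y=p'$. In the new variables, and up to a function of $t$, the Hamiltonian $h_0+Q$ becomes $h_0+f^*$, where
\[
f^*=(\hat Q_0+Z)(p',t)-(\hat Q_0+Z)(q,t)+f .
\]
We apply Lemma \ref{integral} to $f^*$, with $\rho'=w$ and with $\sigma/16$ in place of $\sigma$. Its domain $D_1$ lies in $\cD_{1/8}$, because $\alpha\sigma'/w=K\sigma'\to\infty$. On $D_1$, by \eqref{param} and \eqref{sizes},
\[
|f^*|\lesssim\rho\,(R^{b-1}+\vartheta^2\alpha)+\vartheta^4\alpha^2\lesssim\tC_1^{-4}\rho w .
\]
For large $\tC_1$ the lemma therefore applies and gives $|I-q\cdot y|\le\rho^2/8$.

For both kinds of pairs, in the original variables, $|\partial_pI|\lesssim R$ and $|\partial_xI|\lesssim R^2$. For the second kind this holds because the gradient of $I$ in the variables $(p'/\alpha,x')$ is $O(R\alpha)$. By \eqref{E},
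\begin{equation}\label{delta}
|\cL_HI|\le|\cL_{h_0+Q}I|+|\{I;E\}|\le\delta:=C\big(R^3K^{d+1}e^{-\sigma K/64}+R^{1+b}e_K\big).
\end{equation}
In case (i), $\delta\le\exp(-c'K^{1/s})$. In case (ii), $\delta\lesssim R^{1+b}K^{1-r}$, provided $L=L(d,b,r)$ was taken large. Lemma \ref{glue} with $\bar\rho=R/K$, together with \eqref{y}, gives \eqref{goal}. In case (i) we can also ensure $16\delta T(R)<1$, and then $|p(T)-p(0)|\lesssim R/K$.

\emph{Cases (i) and (ii) with $d=1$.} Here the shift of the frequency can be removed by a change of time. Take $\alpha=R/3$, $K=\alpha/\Lambda$ and $\vartheta=9R^{-\min\{1,2-b\}}$. Then $\Omega=\{R/3\le|q|\le3R\}$, and $(q,1)$ is $K$-admissible for every $q\in\Omega$. Apply Lemma \ref{low} with $n$ so large that $R^b\vartheta^n\to0$, and put $y=p'$.

Fix a point $q$ of the curve $y$. The function $h=h_0+\hat Q_0+Z$ fulfils $\partial_p^2h=1+O(\vartheta)$ and $\omega(t):=\partial_ph(q,t)=q(1+O(\vartheta))$. Introduce the time $\tilde t=\int_0^t\omega/q$. The inverse change of time is holomorphic for $|\im\tilde t|<\sigma/16$. In this time the Hamiltonian is, for $|p'-q|<4$,
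\[
\frac q{\omega(t)}\big(h(p',t)-h(q,t)+f\big)=h_0(p')-h_0(q)+o(1).
\]
Lemma \ref{integral}, with $\rho=\rho'=1$ and $\sigma/16$ in place of $\sigma$, gives $I=qy+o(1)$. Estimate \eqref{delta} holds as before, and Lemma \ref{glue} together with \eqref{defo} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $t$, put $R=\max\{|p_0|,R_0,C'g(t)\}$, where the constant $C'$ is so large that $T(R)\ge|t|$. If $|p|$ reached $2R$ between the times $0$ and $t$, it would first take the value $R$, against Theorem \ref{nekho}. So the solution exists up to time $t$, and $|p(t)|<2R$.
\end{proof}

\section{Growing Solutions}\label{examples}

We now prove Theorem \ref{sharp}. Along a given curve $x(t)$, the potential $-a(t)\sin(k\cdot(x-x(t)))$ exerts the force $a(t)k$. Each derivative of this potential costs a factor of about $|k|+|k\cdot\dot x|$. We therefore move along curves where $\R^d$ has a basis of integer vectors for which this factor is small.

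\subsection{Potentials of class $C^r$}

\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
Put $\zeta=r/(r-1)$ and $m=\zeta^d$. For $t\ge1$ define
\[
D_j=t^{(\zeta^j-1)/(2m-1)},\qquad K_j=D_j/D_{j-1}=t^{\zeta^j/(r(2m-1))}.
\]
Then $D_d=t^\gamma$, $D_1=K_1\le\dots\le K_d$ and $K_{j+1}^{r-1}=K_j^r$. For $j\le d$, every derivative of $D_j$ of positive order is $O(D_j/t)=O(K_j^{-r})$. Let $p(t)=(D_1,\dots,D_d)$ and $x(t)=\int_1^tp$.

Fix an integer time $n\ge3$. Dividing $D_j(n)$ with remainder successively by $D_{j-1}(n),\dots,D_1(n)$, we find integer vectors
\[
k_{j,n}=e_j-\sum_{l<j}m_{jl}e_l,\qquad0\le m_{jl}\le K_{l+1}(n),\qquad0\le k_{j,n}\cdot p(n)\le D_1(n),
\]
where $e_1,\dots,e_d$ is the standard basis. For $|t-n|\le1$, all derivatives of positive order of $k_{j,n}\cdot(x-x(t))$ are $O(K_j)$.

Write $\dot p=\sum_ja_{j,n}(t)k_{j,n}$, that is, $a_{l,n}=\dot D_l+\sum_{j>l}m_{jl}a_{j,n}$. Since $K_{l+1}^{1-r}=K_l^{-r}$, descending induction shows that $a_{l,n}$ and its derivatives are $O(K_l^{-r})$ for $|t-n|\le1$. Take $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\chi(t-n)=1$. Then
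\[
P=-\sum_{n\ge3}\chi(t-n)\sum_{j=1}^da_{j,n}(t)\sin\big(k_{j,n}\cdot(x-x(t))\big)
\]
belongs to $S^{0,r}$, and $(p(t),x(t))$ is a solution for $t\ge3$.
\end{proof}

\subsection{The general construction}

The remaining statements come from one construction.

\begin{proposition}\label{constr}
Let $a:[1,\infty)\to(0,1]$ be nonincreasing. There are $P_0\in G^{b,1}$, a smooth potential $V$ with
\begin{equation}\label{V}
|\partial^\nu_{x,t}V|\le C^{|\nu|+1}\Big(|\nu|!+\sup_{\lambda\ge1}\lambda^{|\nu|}a(\lambda)\Big),
\end{equation}
and a solution of $h_0+P_0+V$ such that, for all $\lambda\ge1$,
\begin{equation}\label{growth}
t\ge C\lambda^{2\kappa+d+2}/a(\lambda)\quad\Longrightarrow\quad|p(t)|\ge\lambda^\kappa/2 .
\end{equation}
If $\kappa=d$, then $P_0=0$. If $b=1$, one can take $P_0=-p\cdot A(x,t)+\varphi_0(x,t)$ with $A_j,\varphi_0\in G^{0,1}$.
\end{proposition}
\begin{proof}
\emph{Step 1: a broken line in the action space.} For large $\lambda$ put
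\[
D=\lambda^{\kappa-d+1},\qquad\Gamma(\lambda)=D\,(1,\lambda,\dots,\lambda^{d-1}).
\]
There is a basis of $\R^d$ made of integer vectors $k$ such that
\begin{equation}\label{basis}
|k|\lesssim\lambda,\qquad0\le k\cdot\Gamma(\lambda)\le2D,\qquad\text{and, if $d\ge2$,}\quad k\cdot e_1\ge\lambda .
\end{equation}
For $d=1$ take $k=1$. For $2\le j\le d$, divide $\lambda^{j-1}-\lambda$ with remainder successively by $\lambda^{j-2},\dots,\lambda$. This gives integers $0\le m_l\le\lambda$, $2\le l<j$, with $\lambda^{j-1}-\sum_{2\le l<j}m_l\lambda^{l-1}\in[\lambda,2\lambda)$. Let $m_1$ be the ceiling of this number, and put $k^{(j)}=\sum_{l<j}m_le_l-e_j$. The vector $k^{(1)}=k^{(2)}+e_1$ completes the basis.

Start from a large $\lambda_1$; implicit constants will not depend on it. Repeatedly increase $\lambda$ by $\lambda^{-\kappa-d}$. Each increment of $\Gamma$ is $O(\lambda^{-d-1})$. By Cramer's rule it is a combination of the $d$ vectors \eqref{basis} with coefficients $O(\lambda^{-2})$. List all these displacements in order as $c_nk_n$, $n\ge1$, and let $\lambda_n$ be the value of $\lambda$ at which $k_n$ was chosen. There are $O(\lambda^{\kappa+d+1})$ indices with $\lambda_n\le\lambda$.

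If $\kappa=d$, put $\mu_n=0$. If $\kappa>d$, then $d\ge2$, and by \eqref{basis} there is $0\le\mu_n\lesssim\lambda_n^{-1/2}$ such that $\Gamma(\lambda_n)$ becomes orthogonal to $k_n$ when its first component is divided by $1+\mu_n^2/2$.

Put $T_n=\lambda_n^{\kappa+1}/a(\lambda_n)$. Divide $[0,\infty)$ into consecutive intervals $I_n$ of length $3T_n$, and let $I_n'$ be the middle third of $I_n$. Define $\lambda(t)=\lambda_n$ and $\mu^0(t)=\mu_n$ on $I_n$. Let $J^0$ be the continuous curve with $J^0(0)=\Gamma(\lambda_1)$ and $\dot J^0=\sum_n(c_n/T_n){\bf 1}_{I'_n}k_n$. Extend these three functions as constants for $t<0$. Then $|\dot J^0|\le1$ and $|J^0(t)-\Gamma(\lambda(t))|\le1$. Moreover $\lambda(t)\ge\lambda$ for the times in \eqref{growth}.

\emph{Step 2: analytic regularisation.} With $G(t)=\pi^{-1/2}e^{-t^2}$, put
\[
J=G*J^0,\qquad\mu=G*\mu^0,\qquad a_n=(c_n/T_n)\,G*{\bf 1}_{I_n'},
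\]
so that $\dot J=\sum a_nk_n$, and put
\[
\omega=\Big(\frac{J_1}{1+\mu^2/2},J_2,\dots,J_d\Big),\qquad\theta(t)=\int_0^t\omega .
\]
For $|\im t|\le1$, write $\lambda=\lambda(\re t)$ and $\Delta_n=\dist(\re t,I_n')$. Then
\begin{equation}\label{gauss}
J=\Gamma(\lambda)+O(1),\qquad\mu=O(\lambda^{-1/2}),\qquad|a_n|\lesssim a(\lambda_n)e^{-\Delta_n^2}.
\end{equation}
If $\Delta_n\le T_n/2$, then $\mu=\mu_n+O(e^{-T_n^2/4})$. Hence $|k_n\cdot\omega|\lesssim\lambda_n$. This follows from the choice of $\mu_n$ if $\kappa>d$, and from \eqref{basis} with $D=\lambda$ if $\kappa=d$. If $\Delta_n\ge T_n/2$, then $|k_n\cdot\omega|\lesssim\lambda_n(\lambda_n^\kappa+\Delta_n)$, which is at most $\Delta_n^2/2$ for large $\lambda_1$. So in all cases
\begin{equation}\label{tuned}
|k_n\cdot\omega|\le C\lambda_n+\Delta_n^2/2 .
\end{equation}

\emph{Step 3: the potential $V$.} Define $\xi=\xi(x_1,t)$ by $x_1=\xi+\mu(t)\sin\xi$. Since $\mu$ is small, $\xi-x_1$ is periodic, holomorphic and bounded on a fixed strip. Put $\Theta(x,t)=(\xi,x_2,\dots,x_d)$ and
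\[
V=-\sum_na_n(t)\sin\big(k_n\cdot(\Theta(x,t)-\theta(t))\big).
\]
Let $\sigma_0$ be a small constant and let $|\im x|,|\im t|\le\sigma\le\sigma_0$. Then $|\im\Theta|\lesssim\sigma$. By \eqref{gauss} and \eqref{tuned}, the $n$-th term is $O(a(\lambda_n)e^{C\sigma\lambda_n-\Delta_n^2/2})$. To estimate a derivative of order $j\ge1$ of this term, use Cauchy's inequality with $\sigma=\min\{\sigma_0,j/\lambda_n\}$. It gives the bound
\[
C^{j+1}(j!+\lambda_n^j)\,a(\lambda_n)\,e^{-(\Delta_n-1)_+^2/2}.
\]
The last factors have a uniformly bounded sum over $n$, so \eqref{V} holds.

\emph{Step 4: the orbit.} Consider the curve
\[
x_1=\theta_1+\mu\sin\theta_1,\qquad x_j=\theta_j\quad(j\ge2),\qquad p=\dot x .
\]
On it $\Theta=\theta$, and
\[
p=(v(\theta_1,t),J_2,\dots,J_d),\qquad v(\xi,t):=\omega_1(1+\mu\cos\xi)+\dot\mu\sin\xi .
\]
In particular $p_d=J_d$ (for $d=1$ because $\mu=0$), which gives \eqref{growth}. Along the curve
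\[
-\partial_xV=\Big(\frac{\dot J_1}{1+\mu\cos\theta_1},\dot J_2,\dots,\dot J_d\Big).
\]
If $\kappa=d$, then $\mu=0$, the curve is a solution of $h_0+V$, and the proof is complete.

Assume $\kappa>d$ and put $\cM=\omega_1\partial_\xi+\partial_t$. Then $\dot p_1=(\cM v)(\theta_1,t)$, where
\[
\cM v=\dot\omega_1+(\dot\omega_1\mu+2\omega_1\dot\mu)\cos\xi+(\ddot\mu-\omega_1^2\mu)\sin\xi .
\]
The average in $\xi$ of $(1+\mu\cos\xi)\cM v$ is $\frac d{dt}[\omega_1(1+\mu^2/2)]=\dot J_1$. So there is a trigonometric polynomial $W(\xi,t)$ with zero average such that
\[
\partial_\xi W=\dot J_1-(1+\mu\cos\xi)\cM v .
\]
Regard $W$ as a function of $(x_1,t)$. Since $\partial_{x_1}\xi=(1+\mu\cos\xi)^{-1}$, the curve is an exact solution of $h_0+W+V$. By \eqref{gauss} and Cauchy's estimates, on a fixed strip,
\begin{equation}\label{W}
|W|\lesssim D^2\lambda^{-1/2}=\lambda^{b\kappa}.
\end{equation}
The last equality is equivalent to $\kappa=(4d-3)/(4-2b)$.

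\emph{Step 5: replacing $W$ by a symbol.} Put
\[
P_0=\frac{4z}{(1+z)^2}\,W,\qquad z=\frac{1+p\cdot p}{1+v(\xi,t)^2+J_2^2+\dots+J_d^2}.
\]
On the orbit $z=1$, and there the factor $4z/(1+z)^2$ equals $1$ and has zero derivative. So the orbit solves $h_0+P_0+V$.

On a fixed strip in $(x,t)$ the denominator of $z$ is $\lambda^{2\kappa}(1+O(1/\lambda))$. Hence, for $|\im p|\le c\langle\re p\rangle$, we have $\re z>0$ and $|z|\simeq\langle\re p\rangle^2\lambda^{-2\kappa}$. It follows that $|z|/|1+z|^2\le\min\{1,|z|\}\le|z|^{b/2}$. By \eqref{W}, $|P_0|\lesssim\langle\re p\rangle^b$ on this domain, and Cauchy's estimates give $P_0\in G^{b,1}$.

\emph{Step 6: replacing $W$ by an electromagnetic field.} Let $b=1$ and $d\ge2$. On functions with zero average in $\xi$ let $\cS=\omega_1^{-1}\partial_\xi^{-1}$, the primitive being taken with zero average. Put $B=W/J_d$, which is $O(1)$ by \eqref{W}, and $U=(1-\cS\partial_t)\cS B$. Then $\cM U=B-(\partial_t\cS)^2B$, so $W-J_d\cM U=O(\lambda^\kappa D^{-2})=O(1)$. Thus
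\[
A=-(\cM U)\,e_d,\qquad\varphi_0=W-J_d\cM U-\dot J_dU
\]
are holomorphic and bounded on a fixed strip, as functions of $(x_1,t)$.

In the definition of $V$ replace $\Theta_d$ by $x_d-U(\xi,t)$. The estimates of Step 3 are unchanged. In the orbit replace $x_d$ by $\theta_d+U(\theta_1,t)$, and keep $p$ and the other coordinates. We check Hamilton's equations for $h_0-p\cdot A+\varphi_0+V$. We still have $\Theta=\theta$ on the orbit, and $\dot x_d=J_d+\cM U=p_d-A_d$. On the orbit $p_d=J_d$, so the $x_1$ derivative of $-p\cdot A+\varphi_0$ equals $\partial_{x_1}W-\dot J_d\partial_{x_1}U$. The change of $\Theta_d$ adds $\dot J_d\partial_{x_1}U$ to $\partial_{x_1}V$. The two extra terms cancel, so the equation for $p_1$ holds. The other equations are as in Step 4.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{sharp}]
For (i) take $a(\lambda)=\exp(-\lambda^{1/s})$. Then $\sup_\lambda\lambda^ja(\lambda)\le C^jj!^s$, so $V\in G^{0,s}$. For large $t$, \eqref{growth} applies with $\lambda=(\frac12\log t)^s$. If $b=1$, the Hamiltonian is \eqref{ele} with $\varphi=\varphi_0+V-|A|^2/2$.

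For (ii) take $a(\lambda)=\lambda^{-r}$.

For (iv) take $b=0$ and $a(\lambda)=(g^{-1}(\lambda))^{-1/2}$ for large $\lambda$. This function decays faster than any power, so all derivatives of $V$ are bounded. For large $t$, \eqref{growth} applies with $\lambda=g(t)$.
\end{proof}

\end{document}
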